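# Analytic excitation spectrum of a trapped dipolar supersolid and its unpinned Goldstone mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-energy spectrum of a long, harmonically trapped dipolar Bose gas across a continuous superfluid-supersolid transition. A systematic expansion of the three-dimensional extended Gross-Pitaevskii equation separates a compressional branch from a branch in which the lattice slides through the superfluid. The sliding frequencies are universal functions of one parameter. We prove that each excited sliding mode softens monotonically beyond the transition, from a square-root ladder to a ladder of spheroidal eigenvalues. We also obtain closed forms for the compressional shifts, for the frequency and damping of the amplitude mode, and for a two-frequency response to axial compression. Finally, we prove a bound on the lowest Bogoliubov frequency that holds at any size and any depth of modulation. When the Bragg peaks are sharp, it makes this frequency exponentially small, far below the usual scale of a sound speed divided by the size of the system.

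---

A supersolid breaks both gauge and translational symmetry, and therefore carries more sound modes than a superfluid [1]. Such states have been realized with dipolar atoms in elongated traps [2]. Natale *et al.* [3] computed the Bogoliubov spectrum of trapped Er and Dy gases and found two branches, which grow out of nearly degenerate modes at the transition. They also measured a two-frequency response to axial compression, and concluded that finite size changes little qualitatively. Related experiments observed a bifurcating breathing mode [4] and a Goldstone mode below the trap frequency [5].

Analytic theory has since concentrated on uniform systems. Hydrodynamics gives their sound speeds in terms of elastic constants [6–8], and their spectrum across the transition is well characterized [9,10]. For a harmonic trap, the unmodulated gas is understood through the confinement of its rotons [11]. On the supersolid side, the spectrum has to our knowledge been obtained only numerically [3,5,12,13] or estimated as $\omega\sim c/L$, with $c$ a sound speed and $L$ the size [7]. The simulations show an amplitude mode that hybridizes with other modes [12], and a lowest mode that is unusually soft [5,12]. A very soft mode also appears in spin-orbit-coupled gases [14].

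In this Letter, we solve the trapped problem in the many-droplet limit near a continuous transition, and bound the lowest frequency without taking any limit. The spectrum follows from an asymptotic expansion of the kind used in pattern formation [15]. Theorem 1 is an exact statement about the resulting equations. Theorem 2 is an exact statement about the full three-dimensional Bogoliubov problem.

We set $\hbar=m=1$ and use the same extended Gross-Pitaevskii functional as Ref. [3],

$$
E=\int d^3r\left[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac12|\psi|^2\,U*|\psi|^2+\tfrac25\gamma|\psi|^5\right].\tag{1}
$$

Here $V=V_\perp(x,z)+\omega_y^2y^2/2$, the kernel $U$ contains the contact and dipolar interactions, and $\gamma\geq0$ is the Lee-Huang-Yang coefficient.

All coefficients in our spectrum are properties of the infinite tube, $\omega_y=0$. Its unmodulated state has line density $n(\mu)$, compressibility $\chi=dn/d\mu$ and sound speed $c_s=\sqrt{n/\chi}$. Its roton softens at wave number $k$ and chemical potential $\mu_c$,

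$$
\omega_{\rm rot}^2(q,\mu)\simeq c^2(q-k)^2-\alpha(\mu-\mu_c).\tag{2}
$$

We make three assumptions:

1. The roton softens with increasing density, $\alpha>0$.
2. The transition is continuous, with a finite compressibility jump $\Delta\chi>0$.
3. The unmodulated state is stable for $\mu<\mu_c$, and the roton is its only unstable mode just above $\mu_c$.

Calculations for a Dy tube find this behavior on the low-density side of the continuous window [10]. In the trap, the crystal then forms at the center, inside a superfluid halo.

The trap introduces a length, a frequency and a control parameter,

$$
\ell=\left(\frac{2c^2}{\alpha\omega_y^2}\right)^{1/4},\qquad \Omega=\frac c\ell,\qquad s=\frac{\alpha(\mu-\mu_c)}{\Omega^2}.\tag{3}
$$

Lowering the scattering length raises $s$. We expand in $\varepsilon=1/(k\ell)\propto\omega_y^{1/2}$ at fixed $s$ and transverse confinement. The half-length $R_y$ of the cloud then obeys $\ell/R_y\sim\omega_y/\Omega\sim\varepsilon$.

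Let $\varphi$ be the condensate phase, and let $\Psi e^{iky}+{\rm c.c.}$ describe the modulation. Up to relative corrections $O(\varepsilon)$, the Lagrangian per unit length is (see Supplemental Material)

$$
\mathcal L=P(\mu_{\rm loc})+|\partial_t\Psi|^2-c^2|\partial_y\Psi|^2+\alpha(\mu_{\rm loc}-\mu_c)|\Psi|^2-\tfrac b2|\Psi|^4 .\tag{4}
$$

Here $\mu_{\rm loc}=\mu-\omega_y^2y^2/2-\partial_t\varphi-(\partial_y\varphi)^2/2$, $dP/d\mu=n$ and $b=\alpha^2/\Delta\chi$.

With $\xi=y/\ell$, the ground state is $\Psi=\Omega b^{-1/2}A(\xi)e^{i\theta}$, where

$$
HA=0,\qquad H=-\partial_\xi^2+\xi^2+A^2-s .\tag{5}
$$

The envelope vanishes for $s\le1$ and is positive for $s>1$. We now replace $A$ by $A+a+iw$, write $\delta\mu_{\rm loc}=\Omega^2\nu/\alpha$, and set $\tau=\Omega t$. The linearized equations in the central region are

$$
\begin{aligned}
\partial_\tau^2w&=-Hw,\\
\partial_\tau^2a&=-(H+2A^2)a+A\nu,\\
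\partial_\tau^2(\nu+2gAa)&=v^2\partial_\xi^2\nu ,
\end{aligned}\tag{6}
$$

with $g=\Delta\chi/\chi$ and $v=c_s/c$.

The field $w$ decouples. It displaces the lattice by $-w/(kA)$ without changing the coarse-grained density $n(\mu_{\rm loc})+\alpha|\Psi|^2$, so the superfluid must flow back between the peaks. We call these the sliding modes. For $c<c_s$, they are the trapped counterpart of the slower branch, named the phase branch in Refs. [3,10]. Their frequencies are

$$
\omega_j=\Omega\sqrt{\lambda_j(s)},\qquad j=0,1,2,\dots,\tag{7}
$$

where $\lambda_j$ are the eigenvalues of $H$. The functions $\lambda_j(s)$ do not depend on the atomic species, the transverse trap or $\gamma$. Their limits are

$$
\lambda_j(s)\simeq
\begin{cases}
2j+1-s, & s\le1,\\[2pt]
2j-(1-\beta_j)(s-1), & 0<s-1\ll1,\\[2pt]
\zeta_j^2/s, & s\gg1,
\end{cases}\tag{8}
$$

with $\beta_j=4^{-j}\binom{2j}{j}$. The first line is the known ladder of confined rotons [11]. Each of its levels is a doublet, because $a$ and $w$ obey the same equation when $A=0$.

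The numbers $0=\zeta_0<\zeta_1<\dots$ are those for which the spheroidal equation

$$
\frac{d}{dX}\left[(1-X^2)\frac{d\Theta}{dX}\right]+\zeta^2(1-X^2)\Theta=0\tag{9}
$$

has a solution regular at $X=\pm1$. The first two nonzero values are $\zeta_1\approx2.15$ and $\zeta_2\approx3.8$. The interpolation between the limits is controlled by the following result.

**Theorem 1.** *For all $s>1$, $\lambda_0=0$. For every $j\ge1$, $\lambda_j(s)$ decreases strictly with $s$, starting from $2j$, and $s\lambda_j(s)\to\zeta_j^2$ as $s\to\infty$. Moreover, $\pi j/2<\zeta_j<\pi(j+\frac12)/2$.*

At the transition, the sliding frequencies are thus in the ratios $1:\sqrt2:\sqrt3:\dots$. For $s\gg1$, taken after $\varepsilon\to0$, they become $\omega_j=\zeta_jc/L$, where $L=\ell\sqrt s$ is the half-length of the crystal. The relevant size is that of the crystal rather than the cloud, and the branch softens because the crystal grows. The ratio $\omega_2/\omega_1$ changes from $\sqrt2$ to about $1.8$, with no adjustable parameter.

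The compressional branch continues the phonons of the unmodulated cloud. Let $\bar\omega_p$ and $\Phi_p(y)$ be their hydrodynamic frequencies and profiles, with $\int\chi\Phi_p^2dy=1$. For $s-1\gg\varepsilon^2$, the crystal follows these slow modes adiabatically and shifts them by

$$
\frac{\delta\omega_p}{\bar\omega_p}=-\frac12\,\ell\,\Delta\chi\,\mathcal N'(s)\,\Phi_p(0)^2,\qquad \mathcal N(s)=\int A^2d\xi .\tag{10}
$$

Odd modes are unaffected at this order, consistent with the exact dipole frequency $\omega_y$. Even modes soften, with $\mathcal N'=\sqrt{2\pi}$ near the transition and $\mathcal N'\simeq2\sqrt s$ for large $s$.

The second member of each roton doublet becomes an amplitude mode, which couples to sound. For $0<s-1\ll1$, the lowest one has frequency and amplitude decay rate

$$
\omega_H=\Omega\sqrt{2(s-1)},\qquad \Gamma=\sqrt{\frac\pi2}\,\frac gv\,\Omega\,(s-1).\tag{11}
$$

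The decay rate applies when $\omega_H\gg\omega_y$, until the emitted sound returns from the ends of the cloud. The quality factor $\omega_H/2\Gamma=v/[g\sqrt{\pi(s-1)}]$ is large close to the transition. Equations (8) and (11) give an analytic account of the softening and hardening modes seen in Refs. [3,12].

When $\omega_H$ approaches the breathing frequency $\omega_B$, an axial compression excites two modes. Their frequencies and relative weights are

$$
\begin{aligned}
\omega_\pm&=\tfrac12(\omega_B+\omega_H)\pm\tfrac12\sqrt{(\omega_H-\omega_B)^2+\Lambda\omega_B^2},\\
Z_\pm&=\frac12\left[1\mp\frac{\omega_H-\omega_B}{\omega_+-\omega_-}\right],
\end{aligned}\tag{12}
$$

where $\Lambda=\sqrt{2\pi}\,\ell\,\Delta\chi\,\Phi_B(0)^2$. At resonance the two lines have equal weight, and their splitting measures the compressibility jump.

We now turn to $\lambda_0=0$. The trap breaks translation symmetry, yet the lattice phase $\theta$ is free in Eq. (4). Shifting $\theta$ moves the peaks under a fixed envelope, and this symmetry survives at every order of the expansion. Pinning beyond all orders is familiar in pattern formation [16]. Here it can be bounded directly, with no expansion and none of assumptions 1–3.

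Write $\psi=\int dp\,e^{ipy}\psi_p(x,z)$, and let $d(p)$ be the distance from $p$ to the nearest multiple of $k$. The sharpness of the Bragg peaks is measured by

$$
M_\sigma=\int dp\,e^{\sigma d(p)}\sup_{x,z}|\psi_p|,\qquad
N_\sigma=2\pi\int dp\,e^{2\sigma d(p)}\int dx\,dz\,|\psi_p|^2 .\tag{13}
$$

Let $N$ be the atom number, $\mathcal C=N^{-1}|\int\psi^2e^{iky}d^3r|$ the crystalline order, and $\bar U=4\pi(|a_s|+2a_{dd})$, with $a_s$ and $a_{dd}$ the scattering and dipolar lengths.

**Theorem 2.** *Let $\psi>0$ be a local minimizer of Eq. (1) at fixed $N$. For every $k>0$ and $\sigma\ge4/k$, its lowest Bogoliubov frequency, apart from the gauge mode, obeys*

$$
\omega_0^2\le\frac{2k^2}{\mathcal C^2}\,\frac{N_\sigma}{N}\left(\frac{\sigma^2\omega_y^2}{8}+\frac{\bar UM_\sigma^2}{4}+\frac{\gamma M_\sigma^3}{5}\right)e^{\,2-\sigma k}.\tag{14}
$$

To interpret this bound, consider a state $\sum_j\psi^{(j)}e^{ijky}$ with slowly varying envelopes. Since $d(p)\le|p-jk|$, the norms (13) are bounded by the corresponding sums of envelope norms with weight $e^{\sigma|p|}$. They remain moderate when the envelopes are analytic in a strip wider than $|{\rm Im}\,y|\le\sigma$.

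Suppose that the prefactor in Eq. (14) grows at most as a power of the size. Then, up to that power, $\omega_0\lesssim e^{-\sigma k/2}$. If $\sigma$ is a fixed fraction of the crystal length, the frequency is exponentially small in the number of droplets. If a sharper feature, such as the rim of the cloud, limits $\sigma$ to a smaller power of the size, $\omega_0$ still vanishes faster than any power.

The inequality itself is unconditional. These scaling statements require the stated regularity of the envelopes, which can be checked on a ground state but which we do not prove for the minimizer. If the lattice spacing varies enough for the Bragg peaks to overlap, the bound remains true but is not small.

In conclusion, the two-branch spectrum found numerically in Ref. [3] can be derived analytically for long clouds near a continuous transition. The trap does more than discretize the uniform spectrum. It produces a square-root ladder at the transition, makes the second branch soften as the crystal grows, and leaves one mode almost unpinned. Our results are confined to the extended Gross-Pitaevskii description, and we have not fitted the few-droplet data of Ref. [3], for which the scales are not well separated. Longer samples would allow Eqs. (8)–(12) to be tested by Bragg spectroscopy near $k$ and by trap modulation.

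## Supplemental Material

### Derivation of the envelope Lagrangian

Around a real stationary state $\psi_0$, write $\psi=e^{-i\mu t}(\psi_0+R+iI)$. The quadratic Lagrangian is

$$
2\langle I,\partial_tR\rangle-\langle R,L_+R\rangle-\langle I,L_-I\rangle ,
$$

where

$$
L_-=-\tfrac12\nabla^2+V+U*\psi_0^2+\gamma\psi_0^3-\mu,\qquad
L_+R=L_-R+2\psi_0\,U*(\psi_0R)+3\gamma\psi_0^3R .
$$

Eliminating $I$ leaves

$$
\langle\partial_tR,L_-^{-1}\partial_tR\rangle-\langle R,L_+R\rangle .\tag{S1}
$$

In the tube, let $L_\pm(q)$ and $U_q$ be the transverse operators at axial wave number $q$. In the rest of this section, brackets and integrals are transverse. At $\mu_c$, assumption 3 means that $L_+(q)$ is positive except for one zero mode $f(x,z)$ at $q=\pm k$. We normalize it by $2\langle f,L_-(k)^{-1}f\rangle=1$.

In the trap, put $\psi=e^{-i\mu t+i\varphi(y,t)}\tilde\psi$. We fix the slow field $\varphi$ by requiring the slow part of ${\rm Im}\,\tilde\psi$ to be orthogonal to the tube profile. The Lagrangian of $\tilde\psi$ is exactly that of the tube with $\mu\to\mu_{\rm loc}$, plus the term $-\partial_y\varphi$ times the axial current of $\tilde\psi$. We expand

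$$
\tilde\psi=\psi_0(\mu_{\rm loc})+R_1+R_2+iI,\qquad R_1=(\Psi e^{iky}+{\rm c.c.})f .
$$

In the central region, $\Psi$, $\varphi$ and the slow derivatives are $O(\varepsilon)$, while $\mu_{\rm loc}-\mu_c$, $R_2$ and $I$ are $O(\varepsilon^2)$. There are three contributions through order $\varepsilon^4$.

First, the unmodulated state gives minus its grand potential per unit length, which is $P(\mu_{\rm loc})$. This term also describes the halo, where $\Psi$ is negligible.

Second, Eq. (S1) and the normalization of $f$ give $|\partial_t\Psi|^2-\omega_{\rm rot}^2|\Psi|^2$ for a plane-wave envelope. Here the transverse profile is allowed to adjust to $q$. Inserting Eq. (2) with $q-k\to-i\partial_y$ yields the quadratic terms of Eq. (4).

Third, the cubic and quartic energy densities are

$$
2\psi_0R\,U*R^2+4\gamma\psi_0^2R^3,\qquad \tfrac12R^2\,U*R^2+2\gamma\psi_0R^4 .
$$

The cubic terms couple $R_2$ linearly to the source $|\Psi|^2[S_0+S_2\cos(2ky+2\arg\Psi)]$, with

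$$
S_r=4\psi_0U_{rk}(f^2)+8fU_k(\psi_0f)+24\gamma\psi_0^2f^2,\qquad r=0,2 .
$$

The operators $L_+(0)$ and $L_+(2k)$ are positive, so $R_2$ follows adiabatically. Eliminating it and averaging over one period gives the energy $b|\Psi|^4/2$, where

$$
\begin{aligned}
\frac b2={}&2\langle f^2,U_0f^2\rangle+\langle f^2,U_{2k}f^2\rangle+12\gamma\int\psi_0f^4\\
&-\tfrac14\langle S_0,L_+(0)^{-1}S_0\rangle-\tfrac18\langle S_2,L_+(2k)^{-1}S_2\rangle .
\end{aligned}
$$

Assumption 2 is the condition $b>0$.

The omitted terms start at order $\varepsilon^5$. Examples are ${\rm Im}(\Psi^*\partial_y^3\Psi)$, $(\mu_{\rm loc}-\mu_c)\,{\rm Im}(\Psi^*\partial_y\Psi)$ and the Doppler term $\partial_y\varphi\,{\rm Im}(\Psi^*\partial_t\Psi)$. The $q^2\ln|q|$ part of the dipolar interaction enters at order $\varepsilon^6\ln\varepsilon$. Higher orders displace the onset slightly, so $s-1$ should be measured from the actual onset in the trap.

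At every order, only terms with no net factor $e^{ijky}$ survive the averaging. Hence the expansion is invariant under $\Psi\to e^{i\theta}\Psi$.

For a uniform system, Eq. (4) gives the pressure $P+\alpha^2(\mu-\mu_c)^2/2b$ above threshold, so $\Delta\chi=\alpha^2/b$. The jump therefore vanishes where the critical scattering length is maximal as a function of density, as found numerically in Ref. [10].

Varying Eq. (4) gives

$$
\begin{aligned}
&\partial_t^2\Psi=c^2\partial_y^2\Psi+\alpha(\mu_{\rm loc}-\mu_c)\Psi-b|\Psi|^2\Psi,\\
&\partial_t\big[n(\mu_{\rm loc})+\alpha|\Psi|^2\big]+\partial_y(n\,\partial_y\varphi)=0,
\end{aligned}\tag{S2}
$$

where the current is kept to leading order. Rescaling by Eq. (3) and linearizing gives Eqs. (5) and (6).

### Following the sliding modes across the transition

For $s\le1$, $H$ is a harmonic oscillator with normalized eigenfunctions $h_j$. For small $\eta=s-1>0$, projecting Eq. (5) on $h_0$ gives

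$$
A^2=\sqrt{2\pi}\,\eta\,h_0^2+O(\eta^2).
$$

The identity $\sqrt{2\pi}\int h_0^2h_j^2\,d\xi=\beta_j$ then yields the second line of Eq. (8).

We now prove Theorem 1, using standard properties of the Gross-Pitaevskii ground state [17]. For $s>1$, the positive solution is unique and even, and it decays like a Gaussian together with its derivatives. Moreover, $A(\sqrt sX)^2/s\to1-X^2$ for $|X|<1$ as $s\to\infty$.

Since $A>0$, it is the ground state of $H$, and $\lambda_0=0$. The operator $H+2A^2$ is then positive, so $A$ is smooth in $s$, with rapidly decaying derivative $\partial_sA=(H+2A^2)^{-1}A$.

Primes now denote $\partial_\xi$. Set $\rho=A^2$ and $W=-A'/A$, so that

$$
\rho'=-2W\rho,\qquad W'=W^2-\xi^2-\rho+s .\tag{S3}
$$

Then $H=(-\partial_\xi+W)(\partial_\xi+W)$. By the usual factorization argument [18], the $\lambda_j$ with $j\ge1$ are the eigenvalues of

$$
\tilde H=-\partial_\xi^2+W^2+W' .
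$$

We show that this potential decreases with $s$ at every point.

*Step 1: a positive auxiliary function.* Evaluating Eq. (5) at the maximum of $A$ gives $\rho\le s$. Thus $(W-\xi)'\ge(W-\xi)^2-1$ wherever $W\ge\xi\ge0$. To avoid blow-up we must have $W\le\xi+1$ for $\xi\ge0$. Also $W>0$ at large $\xi$, so $W=O(\xi)$.

Define $G=2W'+\rho$. Differentiating Eq. (S3) gives $W''=2WW'-2\xi+2W\rho$, and hence $(\rho G)'=-4\xi\rho$. Since $\rho G$ vanishes at infinity,

$$
\rho G=4\int_{|\xi|}^\infty t\,\rho(t)\,dt>0 .
$$

*Step 2: $W'>0$.* At any point where $W''=0$ and $W'\le0$,

$$
W'''=2W'(W'+\rho)-4W^2\rho-2<0,
$$

because $W'+\rho=G-W'>0$. So $W'$ has no nonpositive local minimum.

If $W'$ were nonpositive somewhere, it would therefore be negative at some $\xi_1\ge0$. It must take a larger value at some $\xi_2>\xi_1$, since otherwise $W\to-\infty$. Being even, it would have a negative minimum inside $(-\xi_2,\xi_2)$, a contradiction.

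As $W$ is odd, $\xi W\ge0$. It follows that

$$
\left(\frac{W}{\rho G}\right)'=\frac{W'}{\rho G}+\frac{4\xi\rho W}{(\rho G)^2}>0 .\tag{S4}
$$

*Step 3: monotonicity.* Let $Z=-\partial_sW$, $\dot\rho=\partial_s\rho$ and

$$
Y=-\partial_s(W^2+W')=Z'+2WZ .
$$

Differentiating Eq. (S3) with respect to $s$ gives

$$
\dot\rho'=-2W\dot\rho+2\rho Z,\qquad Z'=2WZ+\dot\rho-1 .
$$

Therefore $Y=4WZ+\dot\rho-1$ and $Y'=2WY+2GZ-2W$.

The function $Q=\rho Y$ obeys $Q'=2\rho(GZ-W)$. Using $(Z/\rho)'=Q/\rho^2$, we find

$$
\left(\frac{Q'}{2\rho^2G}\right)'=\frac{Q}{\rho^2}-\left(\frac W{\rho G}\right)' .\tag{S5}
$$

Since $\rho Z=A\,\partial_sA'-A'\partial_sA$ decays rapidly and $W=O(\xi)$, $Q$ tends to zero at infinity.

If $Q$ were not strictly positive, it would attain a nonpositive minimum. At that point the left side of Eq. (S5) is nonnegative, while the right side is negative by Eq. (S4). Hence $Y>0$ everywhere. The min-max principle shows that every $\lambda_j$ with $j\ge1$ decreases strictly.

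*Step 4: the limit $s\to\infty$.* Put $\xi=\sqrt sX$ and $\tilde W=\sqrt sW$, with primes now denoting $\partial_X$. The operator $s\tilde H$ has the quadratic form

$$
\int(u'-\tilde Wu)^2dX=\int\big[u'^2+(\tilde W^2+\tilde W')u^2\big]dX .
$$

By Step 2, $-\ln A$ is convex. Convergence of the profile therefore implies $\tilde W\to X/(1-X^2)$, locally uniformly in $(-1,1)$. The forms thus converge on test functions supported in this interval.

Conversely, take normalized functions with bounded form. Because $\tilde W'>0$, they are bounded in $H^1$, and their weight outside $|X|<1-\delta$ is $O(\delta^2)$ for large $s$. A subsequence converges in $L^2$ to a function supported in $[-1,1]$, and the form is lower semicontinuous along it.

By min-max, $s\lambda_j$ converges to the $j$th Dirichlet eigenvalue of

$$
-\partial_X^2+\frac{1+2X^2}{(1-X^2)^2}\qquad\text{on }(-1,1).
$$

The substitution $u=\sqrt{1-X^2}\,\Theta'$ identifies these eigenvalues with the $\zeta_j^2$ of Eq. (9).

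*Step 5: bounds on $\zeta_j$.* The limiting potential is positive, so $\zeta_j>\pi j/2$. It also lies below the Pöschl-Teller potential $3\pi^2/[16\cos^2(\pi X/2)]$. For $|X|\ge1/5$, this follows from $\cos(\pi X/2)\le\pi(1-|X|)/2$ and $4(1+2X^2)\le3(1+|X|)^2$. For $|X|\le1/5$, the limiting potential is less than $1.2<3\pi^2/16$. The Pöschl-Teller levels are $[\pi(j+\frac12)/2]^2$ with $j\ge1$ [18], which gives the upper bound. ∎

The quoted values of $\zeta_j$ are Ritz estimates for Eq. (9). The trial functions $X$ and $X^3$ give $2\zeta^4-91\zeta^2+378=0$, whose smallest positive root is $2.15$. Even polynomials of degree four give $\zeta_2\approx3.8$.

### Coupling the amplitude modes to sound

Take the time dependence $e^{-i\varpi\tau}$ and set $\kappa=\varpi/v$. The outgoing solution of the last of Eqs. (6) is

$$
\nu(\xi)=ig\kappa\int e^{i\kappa|\xi-\xi'|}A(\xi')a(\xi')\,d\xi' .
$$

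Insert this into the equation for $a$ and project on $h_j$. To first order in $\eta$, with $F_j=Ah_j$,

$$
\varpi^2=2j+(3\beta_j-1)\eta-ig\kappa\iint F_j(\xi)\,e^{i\kappa|\xi-\xi'|}F_j(\xi')\,d\xi\,d\xi' .
$$

For $j\geq1$, this gives the shift and width of the higher amplitude modes, with $\kappa=\sqrt{2j}/v$. For $j=0$, $\kappa$ is small and $(\int F_0)^2=\sqrt{2\pi}\,\eta$. Then

$$
\varpi^2=2\eta-i\sqrt{2\pi}\,g\eta\varpi/v ,
$$

which gives Eq. (11).

At frequencies of order $\omega_y$, the wavelength of sound is much larger than $\ell$. The crystal then acts as a point reservoir that takes up $K(\omega)\,\delta\mu_{\rm loc}(0)$ additional atoms. Solving the equation for $a$ at constant $\nu$ gives

$$
K(\omega)=2\ell\,\Delta\chi\,\big\langle A,(H+2A^2-\omega^2/\Omega^2)^{-1}A\big\rangle .
$$

In particular, $K(0)=\ell\Delta\chi\,\mathcal N'(s)$. Near the transition,

$$
K(\omega)\simeq\sqrt{2\pi}\,\ell\,\Delta\chi\,\frac{\omega_H^2}{\omega_H^2-\omega^2}.
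$$

With a perturbing potential $\delta V$, the continuity equation in (S2) becomes

$$
-\omega^2\big[\chi(y)+K(\omega)\delta(y)\big]\delta\mu_{\rm loc}=\partial_y\big[n\,\partial_y(\delta\mu_{\rm loc}+\delta V)\big].
$$

The unmodulated modes satisfy $-\partial_y(n\,\partial_y\Phi_p)=\bar\omega_p^2\chi\Phi_p$. Expanding in them at $\delta V=0$ yields

$$
1=\omega^2K(\omega)\sum_p\frac{\Phi_p(0)^2}{\bar\omega_p^2-\omega^2}.
$$

Since $K(0)\Phi_p(0)^2=O(\varepsilon)$, a root near $\bar\omega_p$ with $\omega\ll\omega_H$ is given by Eq. (10).

For $\omega_H\approx\omega_B$, the breathing term dominates the sum, up to relative corrections $O(\sqrt\Lambda)$. The breathing amplitude driven by $\delta V\propto y^2$ is then proportional to

$$
\frac{\omega_H^2-\omega^2}{(\omega_B^2-\omega^2)(\omega_H^2-\omega^2)-\Lambda\omega^2\omega_H^2}.
$$

Its poles and residues, to leading order in $\sqrt\Lambda$, give Eq. (12).

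### Bounding the lowest mode

We prove Theorem 2 with the operators $L_\pm$ evaluated on the full trapped state $\psi$. The strategy is that of the Bogoliubov-Wagner inequalities [19]. The new ingredient is an approximate symmetry generator that counts the Bragg order.

Since $\psi>0$, the operator $L_-$ is nonnegative, with kernel spanned by $\psi$. By Eq. (S1),

$$
\omega_0^2=\min_{F\perp\psi}\frac{\langle F,L_+F\rangle}{\langle F,L_-^{-1}F\rangle}.\tag{S6}
$$

*The trial function.* Define a staircase by $J(p)=j$ for $|p-jk|\le k/2-1/\sigma$, with linear ramps of slope $\sigma/2$ between the plateaus. It is odd and satisfies

$$
J(p+k)=J(p)+1,\qquad |J(p)-p/k|\le d(p)/k .
$$

Let $D$ multiply $\psi_p$ by $iJ(p)$. This operator is real and antisymmetric, so $F=D\psi$ is real and orthogonal to $\psi$. The smoothness and rapid decay of $\psi$ make $F$ admissible in Eq. (S6).

*The denominator.* Choose $B=\sin(ky+\theta_0)$, with $\theta_0$ such that $\int\psi^2\cos(ky+\theta_0)=N\mathcal C$. The shift property of $J$ gives exactly $[D,B]=\cos(ky+\theta_0)$. Taking the expectation value in $\psi$ yields

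$$
|\langle F,B\psi\rangle|=N\mathcal C/2 .
$$

Furthermore, $\langle B\psi,L_-B\psi\rangle=\frac12\int\psi^2(\partial_yB)^2\le k^2N/2$. The Cauchy-Schwarz inequality now gives

$$
\langle F,L_-^{-1}F\rangle\ge\frac{N\mathcal C^2}{2k^2}.\tag{S7}
$$

*The numerator.* The curve $e^{\vartheta D}\psi$ is real and preserves the norm. Because $\psi$ is stationary,

$$
\langle F,L_+F\rangle=\tfrac12\,\partial_\vartheta^2E[e^{\vartheta D}\psi]\big|_{\vartheta=0}.
$$

In this second variation we may replace $|\psi|^5$ by the polynomial $\psi^5$, since their first two derivatives agree for $\psi>0$.

The kinetic and transverse trap energies do not depend on $\vartheta$. For the axial trap we use $y=i\partial_p$. Its contribution to $\langle F,L_+F\rangle$ is

$$
\frac{\omega_y^2}{2}\,2\pi\int dp\,J'(p)^2\|\psi_p\|_2^2\le\frac{\sigma^2\omega_y^2}{8}N_\sigma e^{2-\sigma k},\tag{S8}
$$

because $J'$ vanishes unless $d(p)\ge k/2-1/\sigma$.

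The two interaction terms are integrals over four or five axial momenta with $\sum_ip_i=0$. Differentiating twice in $\vartheta$ inserts the factor $-[\sum_iJ(p_i)]^2$. With $T=\sum_id(p_i)$, momentum conservation gives

$$
\Big|\sum_iJ(p_i)\Big|\le T/k .
$$

Suppose first that $T<k-2/\sigma$. Since $d$ is even and subadditive, each $d(p_i)$ is at most the sum of the others, so $d(p_i)\le T/2$. All momenta then lie on plateaus. Thus $\sum_iJ(p_i)$ is an integer of modulus less than one, and it vanishes.

Otherwise, $T\ge k-2/\sigma\ge2/\sigma$, a range in which $T^2e^{-\sigma T}$ is decreasing. In both cases,

$$
\Big[\sum_iJ(p_i)\Big]^2\le e^{2-\sigma k}\prod_ie^{\sigma d(p_i)} .\tag{S9}
$$

The Fourier transform of $U$ is bounded by $\bar U$. The transverse integral in the two-body term is therefore at most

$$
\bar U\,\|\psi_{p_1}\|_\infty\|\psi_{p_2}\|_2\,\|\psi_{p_3}\|_\infty\|\psi_{p_4}\|_2 .
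$$

The transverse integral in the quintic term is likewise bounded by three supremum norms and two $L^2$ norms.

Insert Eq. (S9) and apply Young's convolution inequality to the axial momenta. The two contributions to $\langle F,L_+F\rangle$ are at most

$$
\tfrac14\bar UM_\sigma^2N_\sigma e^{2-\sigma k}\qquad\text{and}\qquad\tfrac15\gamma M_\sigma^3N_\sigma e^{2-\sigma k}.
$$

Adding Eq. (S8) and dividing by Eq. (S7) proves Eq. (14). ∎
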